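\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\DeclareMathOperator{\ex}{ex}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ebad}{e_{\mathrm{bad}}}
\setlist[enumerate]{label=\textup{(\roman*)}}
\title{The Optimal Range of Graph and Hypergraph Counterexamples to Mubayi's Supersaturation Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $h_F(n,q)$ denote the number of copies of a $k$-graph $F$ forced by $n$ vertices and $\ex(n,F)+q$ edges, and let $c(n,F)$ be the cost of the cheapest single edge added to an extremal $k$-graph. Mubayi conjectured that $h_F(n,q)\ge qc(n,F)$ when $F$ is stable. Counterexamples with $h_F(n,q)/(qc(n,F))\to0$ were known for $q=o(n^{4/3})$ when $k=2$, and in ranges ending below $n^{k-1+1/k}$ when $k\ge3$. We find the best possible range in every uniformity.
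For $k\ge3$, we construct connected linear stable $k$-graphs for which the ratio tends to zero for all $1\le q=o(n^k)$. Given $\eps>0$, the ratio can also be kept below $\eps$ until the edge density reaches $1-\eps$.
For graphs, the range $o(n^2)$ is impossible. However, for every rational $\theta\in(1,2)$ and every chromatic number at least three, there is a stable graph whose ratio tends to zero exactly when $q=o(n^\theta)$.
For both constructions we determine the unique extremal graph or hypergraph and the order of $h_F(n,q)$ for every $q$.

\medskip\noindent\emph{Keywords:} supersaturation; extremal graph; linear hypergraph; stability.
\end{abstract}

\section{Introduction}
A $k$-graph is a simple hypergraph whose edges have $k$ vertices each, and a graph is a $2$-graph. Fix a $k$-graph $F$. Its Tur\'an number $\ex(n,F)$ is the maximum size of an $F$-free $k$-graph on $n$ vertices, and the $k$-graphs of this size are called extremal. By Tur\'an's theorem~\cite{Turan}, the only extremal graph for $K_{d+1}$ is the balanced complete $d$-partite graph $T_d(n)$.

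Supersaturation concerns the number of copies of $F$ above this threshold. Let $N_F(H)$ be the number of embeddings of $F$ in $H$, that is, of edge-preserving injections. Call an integer $q$ \emph{admissible} if $1\le q\le\binom nk-\ex(n,F)$. For such $q$, let $h_F(n,q)$ be the minimum of $N_F(H)$ over all $H$ with $n$ vertices and $\ex(n,F)+q$ edges. Let $c(n,F)$ be the minimum of $N_F(J+e)$ over all extremal $J$ on $n$ vertices and all non-edges $e$ of $J$. We study
\[
\R_F(n,q)=\frac{h_F(n,q)}{q\,c(n,F)}.
\]
This ratio is the same if one counts unlabelled copies.

The subject began with the work of Rademacher and Erd\H{o}s on triangles (see~\cite{Erdos62}), which Lov\'asz and Simonovits~\cite{LS} extended to cliques. A graph is \emph{color-critical} if it has an edge whose removal lowers the chromatic number. For such graphs, Mubayi~\cite{Mubayi10} proved that $\R_F(n,q)\ge1$ when $q\le\delta_Fn$, and Pikhurko and Yilma~\cite{PY} found the exact minimum in such a range. Zhang, Liu, Hong, Wang and Hu~\cite{ZLHWH} obtained analogous results for expansions of color-critical graphs.

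A $k$-graph $F$ is \emph{stable} if, for large $n$, it has a unique extremal $k$-graph up to isomorphism, and every $F$-free $k$-graph with $\ex(n,F)-o(n^k)$ edges can be turned into it by changing $o(n^k)$ edges. The following conjecture appears in~\cite{Mubayi13}.

\begin{conj}[Mubayi]\label{conj}
If $F$ is a stable $k$-graph that is not $k$-partite, then $h_F(n,q)\ge qc(n,F)$ for every $q\ge1$ and all sufficiently large $n$.
\end{conj}

The first counterexamples are graphs found by Ma and Yuan~\cite{MY}. Chen and Yuan~\cite{CY} showed that the case $q=1$ can fail without stability. Li, Liu, Liu and Wang~\cite{LLLW} found, for all $k\ge2$ and $K>1$, a stable $k$-graph with $\R_F(n,q)\le1/K$ for $1\le q\le\delta_Fn$. The closest earlier work is that of Zhang, Liu, Tang and Hong~\cite{ZLTH}, in whose examples $\R_F(n,q)\to0$. Their widest range for graphs is $q=o(n^{4/3})$. For $k\ge3$ their examples are connected and linear, and the range is $q=o(n^{k-1+\gamma})$, where their parameter conditions force $\gamma<1/k$.

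The ratio is bounded away from zero when $q=\Omega(n^k)$; see Proposition~\ref{prop:limits}. So the most one can ask is that it tend to zero for all $1\le q=o(n^k)$. We show that this happens for every $k\ge3$. It cannot happen for graphs, but every smaller power of $n$ can be reached.

\medskip\noindent\textbf{Graph counterexamples.}
Every rational exponent between $1$ and $2$ is an exact threshold.

\begin{theorem}\label{thm:graph}
Let $d\ge2$ be an integer and let $\theta\in(1,2)$ be rational. There are a connected stable graph $F$ with $\chi(F)=d+1$ and positive integers $\mu,\nu$ such that, uniformly over all admissible $q$,
\[
\R_F(n,q)=\Theta\left(\frac1{qn^{\mu}}+\Big(\frac q{n^\theta}\Big)^{\nu}\right).
\]
In particular, $\R_F(n,q)\to0$ if and only if $q=o(n^\theta)$.
\end{theorem}

The exponent $2$ cannot be reached, whether or not $F$ is stable.

\begin{theorem}\label{thm:barrier}
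Let $F$ be a non-bipartite graph.
\begin{enumerate}
\item If $F$ is color-critical, then $\R_F(n,q)=\Theta(1)$ uniformly over all admissible $q$.
\item Otherwise there is $\delta>0$ such that $\R_F(n,q)\ge n^\delta$ for all large $n$ and all admissible $q\ge n^{2-\delta}$.
\end{enumerate}
\end{theorem}

Part (i) is close to the results of~\cite{Mubayi10,PY}, and we include a short proof for completeness. Part (ii) says that the conjectured inequality is true for every other non-bipartite graph once $q$ is nearly quadratic.

\medskip\noindent\textbf{Hypergraph counterexamples.}
A set is \emph{crossing} for a partition if it has at most one vertex in each part. Let $k\ge3$, and let $S,V_1,\dots,V_k$ be disjoint sets. The edges of $J(S;V_1,\dots,V_k)$ are the $k$-sets $e$ in their union of the following three kinds:
\begin{itemize}
\item $e\cap S=\varnothing$ and $e$ is crossing for $V_1,\dots,V_k$;
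\item $|e\cap S|=1$ and $e\setminus S$ is \emph{not} crossing;
\item $|e\cap S|\ge2$.
\end{itemize}
Write $\J_a(n)$ for this $k$-graph when it has $n$ vertices, $|S|=a$, and the sizes of the $V_i$ differ by at most one. A $k$-graph is \emph{linear} if any two edges share at most one vertex. In Section~\ref{sec:hyper} we define a $k$-graph $F(k,a,p)$ with the following properties.

\begin{theorem}\label{thm:exact}
Let $a\ge k\ge3$, let $p\ge2k(a+1)$ be prime, and put $F=F(k,a,p)$ and $f=v(F)$. Then $F$ is connected, linear, stable and not $k$-partite. For large $n$ its only extremal $k$-graph is $\J_a(n)$. Moreover, uniformly over all admissible $q$,
\[
c(n,F)=\Theta(n^{f-k}),\qquad h_F(n,q)=\Theta\left(n^{f-a-1}\Big(1+\frac q{n^{k-1}}\Big)^{a+1}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
For every $k\ge3$ and $0<\eps<1$ there is a connected, linear, stable, non-$k$-partite $k$-graph $F$ such that
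\begin{enumerate}
\item $\R_F(n,q)\to0$ whenever $1\le q=o(n^k)$;
\item $\R_F(n,q)\le\eps$ for all large $n$ and all $q$ with $1\le q\le(1-\eps)\binom nk-\ex(n,F)$.
\end{enumerate}
\end{theorem}

Both ranges are best possible, in the sense of Proposition~\ref{prop:limits}. In a slightly shorter range, all $q$ extra edges together cost less than one edge added to the extremal $k$-graph.

\begin{corollary}\label{cor}
For every $k\ge2$ and $0<\eps<1$ there is a stable non-$k$-partite $k$-graph $F$ with $h_F(n,q)=o(c(n,F))$ uniformly for $1\le q\le n^{k-\eps}$.
\end{corollary}

The extremal $k$-graphs in~\cite{LLLW,ZLTH} have some vertices of full degree. A copy created by a new edge must use all of them, so $c(n,F)=o(n^{f-k})$. In our construction, the vertices of $S$ are joined only to non-crossing sets. For $k\ge3$ this still gives them more than the average degree, and $F$ is designed so that a copy needs $a+1$ of them unless it uses a new edge. Thus enlarging $S$ is cheap, while $c(n,F)$ has the largest possible order. The use of vertices with atypical neighborhoods to save copies goes back at least to~\cite{PY}.

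\medskip\noindent\textbf{Notation and proof outline.}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $\deg(v)$ for the degree of a vertex. The order of the forbidden $k$-graph $F$ is always $f$. The symbol $\vee$ denotes the join, and $[k]=\{1,\dots,k\}$. Let $\T^{(k)}(n)$ be the balanced complete $k$-partite $k$-graph, and put $t^{(k)}(n)=e(\T^{(k)}(n))$ and $t_d(n)=e(T_d(n))$. An edge is \emph{rainbow} under a vertex coloring if its vertices have distinct colors. Throughout, $n$ is sufficiently large, and implicit constants may depend on $F$ but not on $q$. The notation $\alpha\ll\beta$ means that $\alpha>0$ is small enough in terms of $\beta$ and $F$.

Section~\ref{sec:tools} contains the tools common to both constructions. Section~\ref{sec:graph} determines the extremal graphs, and Section~\ref{sec:gsuper} proves Theorems~\ref{thm:graph} and~\ref{thm:barrier}. Section~\ref{sec:hyper} determines the extremal hypergraphs, and Section~\ref{sec:hsuper} proves Theorems~\ref{thm:exact} and~\ref{thm:main} and Corollary~\ref{cor}. In each case one counting argument gives both the Tur\'an theorem and the lower bound on $h_F(n,q)$. Section~\ref{sec:further} shows that the ranges in Theorem~\ref{thm:main} cannot be enlarged.

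\section{Structural tools}\label{sec:tools}

The expansion $K_{k+1}^{+k}$ arises from $K_{k+1}$ by adding $k-2$ new vertices to each edge, with different vertices for different edges. We treat two settings together:
\[
k=2,\ r=d\ge2,\ K=K_{d+1},\ T=T_d(n);\qquad
k=r\ge3,\ K=K_{k+1}^{+k},\ T=\T^{(k)}(n).
\]
An \emph{$\eps$-partition} of an $n$-vertex $k$-graph $H$ is a balanced partition $U_1,\dots,U_r$ of $V(H)$ such that $E(H)$ differs from the family of crossing $k$-sets in at most $\eps n^k$ members.

The next theorem is due to Erd\H{o}s~\cite{Erdos67} and Simonovits~\cite{Sim} for graphs. For $k\ge3$ it is due to Pikhurko~\cite[Section 2]{Pik}, building on Mubayi~\cite{Mubayi06}.

\begin{theorem}[Stability]\label{thm:stab}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$, every $K$-free $n$-vertex $k$-graph with at least $e(T)-\delta n^k$ edges has an $\eps$-partition.
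\end{theorem}

\begin{theorem}[Removal lemma~\cite{Gowers,NRS,RS}]\label{thm:removal}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$, every $n$-vertex $k$-graph $H$ with $N_K(H)\le\delta n^{v(K)}$ can be made $K$-free by deleting at most $\eps n^k$ edges.
\end{theorem}

We use the following standard consequences.

\begin{lemma}\label{lem:stab}
Suppose that $F$ has a homomorphism to $K$, and let $H$ have $n$ vertices.
\begin{enumerate}
\item With $C=f^{v(K)}$, we have $N_F(H)\ge n^f\big(N_K(H)/n^{v(K)}\big)^C-f^2n^{f-1}$.
\item For every $\eps>0$ there is $\delta>0$ such that, for large $n$, if $e(H)\ge e(T)-\delta n^k$ and $N_F(H)\le\delta n^f$, then $H$ has an $\eps$-partition.
\item If $T$ is $F$-free and $F$ has a unique extremal $k$-graph for all large $n$, then $F$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
A uniformly random map $V(K)\to V(H)$ is a homomorphism with probability $x\ge N_K(H)/n^{v(K)}$. By Jensen's inequality, replacing one vertex of $K$ by $f$ clones leaves this probability at least $x^f$. Do this for each vertex in turn. The resulting $k$-graph contains $F$, so a random map $V(F)\to V(H)$ is a homomorphism with probability at least $x^C$. At most $f^2n^{f-1}$ maps are not injective. This proves (i).

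In (ii), part (i) gives $N_K(H)\le(2\delta)^{1/C}n^{v(K)}$. Apply Theorem~\ref{thm:removal} and then Theorem~\ref{thm:stab}. In (iii), part (ii) shows that the extremal $k$-graph and every near-extremal one are within $o(n^k)$ edges of $T$.
\end{proof}

All our lower bounds on $N_F$ come from one random embedding. Let $H$ have an $\eps$-partition $U_1,\dots,U_r$. \emph{Pin} a set $P\subseteq V(F)$ by fixing an injection $P\to V(H)$, and color the other vertices of $F$ with colors from $[r]$. Map each unpinned vertex of color $i$ to a uniformly random vertex of $U_i$, independently. An edge of $F$ \emph{succeeds} if its image is an edge of $H$, and \emph{fails} otherwise.

\begin{lemma}\label{lem:ext}
Let $m=e(F)$ and fix $0<\lambda\le1$. Let $E_1\subseteq E(F)$ be such that the sets $e\setminus P$, $e\in E_1$, are pairwise disjoint. Suppose that each edge of $E_1$ succeeds with probability at least $\lambda$, and each other edge fails with probability at most $\lambda^m/(2m)$. Then the pinning extends to at least $\frac14\lambda^mr^{-f}n^{f-|P|}$ embeddings of $F$.
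\end{lemma}

\begin{proof}
The edges of $E_1$ succeed independently. Hence all edges succeed with probability at least $\lambda^m-\lambda^m/2$. The map is injective with probability $1-O(1/n)$, and there are $(1+o(1))(n/r)^{f-|P|}$ equally likely maps.
\end{proof}

A rainbow edge that avoids $P$ fails with probability at most $2r^k\eps$. We always have $\eps\ll\lambda$, so such edges satisfy the hypothesis of the lemma and need no further mention.

\section{Extremal graphs}\label{sec:graph}

Fix integers $d\ge2$ and $a\ge1$ and a sequence $\mathbf b=(b_0,\dots,b_a)$ of integers with $b_0\ge\dots\ge b_a=1$. Assume that
\begin{equation}\label{eq:cond}
\rho:=b_0+\dots+b_a\ge a+2,\qquad d(b_j-1)<2(a-j)\quad(0\le j<a).
\end{equation}
Take a complete $d$-partite graph with classes $X_1,\dots,X_d$ of size $\rho$. Split each $X_i$ into sets $X_{i,0},\dots,X_{i,a}$ with $|X_{i,j}|=b_j$. For $0\le j\le a$, add a vertex $x_j$ with neighborhood $X_{1,j}\cup\dots\cup X_{d,j}$. Call the resulting graph $F(d,\mathbf b)$. It is connected and has chromatic number $d+1$. The second condition in~\eqref{eq:cond} is modelled on the Tur\'an number of star forests, found by Lidick\'y, Liu and Palmer~\cite{LLP}.

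Put $J_n=K_a\vee T_d(n-a)$, so that $e(J_n)=t_d(n)+an/d+O(1)$.

\begin{theorem}\label{thm:gkey}
Let $F=F(d,\mathbf b)$. There is $\delta>0$ such that the following holds for large $n$. If $G$ has $n$ vertices and $e(J_n)+q$ edges, where $q\ge0$, and
\[
N_F(G)\le\delta n^{f-\rho}(1+q/n)^\rho,
\]
then $G\cong J_n$. In particular, $J_n$ is the unique extremal graph for $F$.
\end{theorem}

\subsection{The candidate}

\begin{lemma}\label{lem:gcand}
The graph $J_n$ contains no copy of $F=F(d,\mathbf b)$. For each non-edge $uv$ of $J_n$, we have $N_F(J_n+uv)=\Theta(n^{f-a-2})$.
\end{lemma}

\begin{proof}
Each $x_j$ forms a $K_{d+1}$ with one vertex from each $X_{i,j}$, and these $a+1$ cliques are disjoint. Every $K_{d+1}$ in $J_n$ meets $K_a$, so $J_n$ is $F$-free. Every $K_{d+1}$ in $J_n+uv$ meets $K_a$ or contains both $u$ and $v$. Hence an embedding of $F$ uses all $a+2$ of these vertices, which gives the upper bound.

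For the lower bound, let $u$ and $v$ lie in the first part. Map $x_0,\dots,x_{a-1}$ onto $K_a$, map $x_a$ to $u$, and map the single vertex of $X_{1,a}$ to $v$. The remaining vertices of each $X_i$ may be placed arbitrarily in the $i$th part.
\end{proof}

\subsection{Stability and cleaning}\label{sec:clean}

In this subsection $F$ is any graph with $\chi(F)=d+1$. Choose constants
\[
\delta\ll\eps\ll\eta\ll\gamma\ll\beta\ll1/f.
\]
Let $G$ be an $n$-vertex graph with $e(G)\ge t_d(n)$ and $N_F(G)\le\delta n^f$. By Lemma~\ref{lem:stab} it has an $\eps$-partition $U_1,\dots,U_d$.

Let $S$ be the set of vertices with at least $\eta n$ neighbors in every $U_i$. Let $V_i$ be the set of vertices with fewer than $\eta n$ neighbors in $U_i$ and at most $\gamma n$ non-neighbors outside $U_i$. These sets are pairwise disjoint. Let $W$ consist of all other vertices, and let $G'=G[V_1]\cup\dots\cup G[V_d]$.

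\begin{lemma}\label{lem:clean}
The maximum degree of $G'$ is at most $2\eta n$, and
\begin{equation}\label{eq:gedges}
e(G)-t_d(n)\le e(G')+\sum_{v\in S}\Big(\deg(v)-\Big(1-\frac1d-\eta\Big)n\Big)-\frac\gamma2|W|n.
\end{equation}
In particular, $e(G)-t_d(n)\le e(G')+|S|n$.
\end{lemma}

\begin{proof}
Call a pair wrong if it is a non-crossing edge or a crossing non-edge for $U_1,\dots,U_d$. A vertex of $U_i$ in fewer than $\eta n$ wrong pairs belongs to $V_i$. There are at most $2\eps n/\eta\le\eta n$ other vertices. Hence $|V_i\setminus U_i|\le\eta n$, which gives the degree bound, and $u:=|S|+|W|\le\eta n$.

Counting the edges that meet $S\cup W$ separately, we get
\[
e(G)\le t_d(n-u)+e(G')+\sum_{v\in S\cup W}\deg(v).
\]
Since $t_d(m+1)-t_d(m)\ge(1-1/d)m$, we have $t_d(n)-t_d(n-u)\ge u(1-1/d-\eta)n$. A vertex of $W$ has, for some $i$, fewer than $\eta n$ neighbors in $U_i$ and more than $\gamma n$ non-neighbors outside $U_i$. Its degree is therefore at most $(1-1/d-\gamma+\eta)n+1$. These three estimates give~\eqref{eq:gedges}.
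\end{proof}

\subsection{Exact determination of the extremal graph}

Now let $F=F(d,\mathbf b)$, and keep the notation above. Let $S'\subseteq S$ be the set of vertices with at least $\beta n$ neighbors in every $U_i$.

\begin{lemma}\label{lem:gcount}
There is $\kappa>0$, depending only on $F$ and $\eta$, such that the following hold.
\begin{enumerate}
\item $N_F(G)\ge\kappa\binom{|S|}{a+1}n^{f-a-1}$.
\item If $|S'|\ge a$ and $G'$ has an edge, then $N_F(G)\ge\kappa n^{f-a-2}$.
\item Let $0\le j\le\min\{a,|S'|\}$ and $y\ge\beta$. If $e(G')\ge(b_j-1)n/2+dyn$, then
\[
N_F(G)\ge\kappa n^{f-j}(y/n)^{b_j+\dots+b_a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give $X_i$ color $i$. Note that the vertices $x_0,\dots,x_a$ have disjoint neighborhoods. For (i), pin them to any $a+1$ vertices of $S$. Apply Lemma~\ref{lem:ext} with $\lambda=\eta$, where $E_1$ is the set of edges at the pinned vertices.

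Next take $j$ vertices of $S'$, and disjoint labelled stars with $b_j,\dots,b_a$ edges in one graph $G[V_l]$. By symmetry let $l=1$. Pin $x_0,\dots,x_{j-1}$ to the chosen vertices of $S'$. For $t\ge j$, pin $x_t$ and $X_{1,t}$ to the center and the leaves of the corresponding star. Let $E_1$ be the set of edges at $x_0,\dots,x_{j-1}$, and let $\lambda=\beta$. Any other edge with a pinned end is either a star edge, which succeeds, or joins a vertex of $V_1$ to a random vertex of some $U_i$ with $i\ne1$. An edge of the second kind fails with probability at most $2d\gamma$. As $\gamma\ll\beta$, Lemma~\ref{lem:ext} gives at least
\begin{equation}\label{eq:stars}
\kappa n^{f-(a+1)-(b_j+\dots+b_a)}
\end{equation}
embeddings. The case $j=a$ is (ii).

For (iii), choose $l$ with $2e(G[V_l])\ge(b_j-1)|V_l|+2yn$. Let $\Gamma$ arise from $G[V_l]$ by deleting at most $f$ vertices. By the degree bound in Lemma~\ref{lem:clean},
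\[
\sum_{v\in V(\Gamma)}(\deg_\Gamma(v)-b_j+1)\ge2yn-4f\eta n\ge yn.
\]
By convexity, for $1\le b\le b_j$ the number of labelled stars with $b$ edges in $\Gamma$ is at least
\[
\sum_{v\in V(\Gamma)}\max\{\deg_\Gamma(v)-b_j+1,0\}^b\ge ny^b.
\]
Choosing the stars one at a time gives at least $n^{a+1-j}y^{b_j+\dots+b_a}$ families of disjoint stars. Multiply this by~\eqref{eq:stars}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gkey}]
Put $z=1+q/n$. Since $z\le n$, the hypotheses of Section~\ref{sec:clean} hold. We may take $\delta\ll\kappa$.

We first show that $z$ is bounded. We have $N_F(G)\le\delta n^f(z/n)^{a+1}$. If $|S|>a$, then Lemma~\ref{lem:gcount}(i) gives $|S|\le(a+1)(\delta/\kappa)^{1/(a+1)}z$. So $|S|\le a+z/4$ in any case. Lemma~\ref{lem:gcount}(iii) with $j=0$ and $y=z/(4d)$ gives $e(G')\le b_0n/2+zn/4$. By Lemma~\ref{lem:clean},
\[
z-1=q/n\le b_0/2+a+z/2.
\]
Hence $z\le b_0+2a+2$, and so $N_F(G)<\kappa\beta^\rho n^{f-\rho}$.

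Lemma~\ref{lem:gcount}(i) now gives $|S|\le a$. Put $j=|S'|$. Since $j+b_j+\dots+b_a\le\rho$, Lemma~\ref{lem:gcount}(iii) with $y=\beta$ gives $e(G')<(b_j-1)n/2+d\beta n$. In~\eqref{eq:gedges}, a vertex of $S'$ contributes at most $(1/d+\eta)n$, and a vertex of $S\setminus S'$ contributes at most $2\beta n$. The left side is at least $an/d-O(1)$. Therefore
\[
\frac ad\le\frac{b_j-1}2+\frac jd+(d+2a+1)\beta.
\]
If $j<a$, then~\eqref{eq:cond} gives $(b_j-1)/2+j/d\le a/d-1/(2d)$, a contradiction. So $S=S'$ and $|S|=a$.

Since $\rho\ge a+2$, Lemma~\ref{lem:gcount}(ii) shows that $G'$ has no edges. Then~\eqref{eq:gedges} gives $\gamma|W|n/2\le a\eta n+O(1)$, so $W=\varnothing$. Thus $G-S$ is $d$-partite. As $e(G)\ge e(J_n)$, it follows that $G\cong J_n$. The last assertion follows from this and Lemma~\ref{lem:gcand}.
\end{proof}

\section{Graph supersaturation}\label{sec:gsuper}

The upper bound in the next theorem uses the competing construction and the spanning-forest count of Zhang, Liu, Tang and Hong~\cite[Sections 3 and 6]{ZLTH}.

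\begin{theorem}\label{thm:gorder}
The graph $F=F(d,\mathbf b)$ is stable. Uniformly over all admissible $q$,
\[
c(n,F)=\Theta(n^{f-a-2}),\qquad h_F(n,q)=\Theta\big(n^{f-\rho}(1+q/n)^\rho\big).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gkey} and Lemmas~\ref{lem:stab}(iii) and~\ref{lem:gcand} give everything except the upper bound on $h_F(n,q)$.

Let $V$ be a part of $T_d(n)$, and put $y=1+\lceil8d(a+q/n)\rceil$. If $y>|V|/2$, then $1+q/n=\Omega(n)$ and the trivial bound $n^f$ suffices. Otherwise, cut $V$ into sets of size $y$ and at most one smaller set, and make each set a clique. This adds at least $|V|(y-1)/4\ge an+q$ edges. Since $\ex(n,F)\le t_d(n)+an$, it is enough to bound the number of embeddings of $F$ in this graph.

Fix an assignment of the vertices of $F$ to the $d$ parts, and let $U$ be the set assigned to $V$. If some embedding has this assignment, then $F-U$ contains no $K_d$. So $U$ contains a whole class $X_i$. If $U$ also meets another class, then $F[U]$ contains a star with $\rho$ edges. If not, then $U$ contains every $x_j$, because $x_j$ forms a $K_d$ with vertices of the other $d-1$ classes. In that case the stars from $x_j$ to $X_{i,j}$ form a forest with $\rho$ edges in $F[U]$.

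In both cases, root each tree of the forest. A non-root vertex has at most $y$ possible images once its parent is placed. So there are at most $d^fn^{f-\rho}y^\rho$ embeddings in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Theorem~\ref{thm:gorder} gives
\begin{equation}\label{eq:gratio}
\R_F(n,q)=\Theta\left(\frac1{qn^{\rho-a-2}}+\Big(\frac q{n^{2-a/(\rho-1)}}\Big)^{\rho-1}\right).
\end{equation}
Write $\theta=2-v/(u+v)$ with positive integers $u,v$. Put $s=ud$ and $a=2vs$. Let $b_j=2u+1$ for $j<s$, and $b_j=1$ for $s\le j\le a$. For $j<s$ we have $d(b_j-1)=2s<2(a-j)$, so~\eqref{eq:cond} holds. Also $\rho-1=2s(u+v)$. Hence $2-a/(\rho-1)=\theta$ and $\rho-a-2=2us-1\ge1$.
\end{proof}

For a small example, take $d=2$ and $\mathbf b=(3,2,1,1)$. This graph has $18$ vertices and threshold $n^{3/2}$.

For Theorem~\ref{thm:barrier} we need one more known result. Let $D(G)$ be the least number of edges whose deletion makes $G$ a $d$-partite graph.

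\begin{theorem}[Balogh et al.~{\cite[Theorem 1.2]{BBCLMS}}]\label{thm:far}
If $G$ has $n$ vertices and $D(G)\ge t\ge1$, where $t$ is an integer, then the number of copies of $K_{d+1}$ in $G$ is at least
\[
\frac{n^{d-1}}{e^{2d}\,d!}\Big(e(G)+t-\Big(1-\frac1d\Big)\frac{n^2}2\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $\chi(F)=d+1$, and note that $\ex(n,F)\ge t_d(n)$.

(i) Choose an edge $uv$ and a proper $d$-coloring of $F-uv$. The vertices $u$ and $v$ have the same color. Let $G$ have $\ex(n,F)+q$ edges. We claim that $N_F(G)=\Omega(qn^{f-2})$. This is clear if $N_F(G)>\delta n^f$, so we may use the notation of Section~\ref{sec:clean}.

Pin $u$ to a vertex of $S$, and apply Lemma~\ref{lem:ext} with $\lambda=\eta$ and $E_1$ the set of edges at $u$. This gives $N_F(G)=\Omega(|S|n^{f-1})$. Next pin $uv$ to an edge of $G[V_l]$, and permute the colors so that $u$ and $v$ have color $l$. Every other edge at $u$ or $v$ fails with probability at most $2d\gamma$. So Lemma~\ref{lem:ext} with $E_1=\varnothing$ and $\lambda=1$ gives $N_F(G)=\Omega(e(G')n^{f-2})$. The claim follows because $q\le e(G')+|S|n$.

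Each added edge lies in $O(n^{f-2})$ embeddings. Hence $h_F(n,q)=\Theta(qn^{f-2})$. Since $c(n,F)\ge h_F(n,1)$, we also have $c(n,F)=\Theta(n^{f-2})$.

(ii) Put $C=f^{d+1}$. Recall that $t_d(n)\ge(1-1/d)n^2/2-d$. By Theorem~\ref{thm:far} and Lemma~\ref{lem:stab}(i), there is $\kappa_1>0$ such that
\begin{equation}\label{eq:poly}
N_F(G)\ge\kappa_1n^f\big(D(G)/n^2\big)^C-f^2n^{f-1}
\end{equation}
whenever $e(G)\ge t_d(n)$ and $D(G)\ge2d$.

Let $J$ be extremal. By~\eqref{eq:poly}, $D(J)=O(n^{2-1/C})$. Fix $D(J)$ edges whose deletion makes $J$ a $d$-partite graph. For every $e\in E(F)$ we have $\chi(F-e)=d+1$, so every embedding of $F-e$ in $J$ uses one of these edges. Summing over the non-edges $xy$ of $J$, we obtain
\[
\sum_{xy}N_F(J+xy)\le\sum_{e\in E(F)}N_{F-e}(J)=O(n^{f-1/C}).
\]
There are $\Omega(n^2)$ non-edges, so $c(n,F)=O(n^{f-2-1/C})$.

Let $\delta=1/(2C^2)$ and $q\ge n^{2-\delta}$. A graph $G$ with $\ex(n,F)+q$ edges has $D(G)\ge q$. So~\eqref{eq:poly} gives $h_F(n,q)=\Omega(n^f(q/n^2)^C)$, and
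\[
\R_F(n,q)=\Omega\big(n^{1/C}(q/n^2)^{C-1}\big)=\Omega\big(n^{\delta+1/(2C)}\big).\qedhere
\]
\end{proof}

\section{The exact extremal theorem for hypergraphs}\label{sec:hyper}

Fix $a\ge k\ge3$ and a prime $p\ge2k(a+1)$. We start from the usual transversal design. Its classes are $D_i=\{i\}\times\mathbb F_p$ for $i\in[k]$, and its \emph{lines} are the sets
\[
\{(i,x+iy):i\in[k]\}\qquad(x,y\in\mathbb F_p).
\]
Two vertices from different classes lie on exactly one line. In the line with $x=y=0$, and in no other, replace $(1,0)$ by a new vertex $w$. The resulting $k$-graph is a \emph{block}. We call $w$ its \emph{root}, and we call the altered edge its \emph{stem}. A block is connected and linear. It is $k$-partite with parts $D_1\cup\{w\},D_2,\dots,D_k$.

Take disjoint blocks $B_1,\dots,B_{2k-1}$. Let $w_j$ be the root of $B_j$, and let $A_j$ be its class $D_1$. Put
\[
I=\{1,2\}\cup\{k+1,\dots,2k-1\},
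\]
so that $|I|=k+1$. The $k$-graph $F=F(k,a,p)$ consists of these blocks and the following edges.
\begin{itemize}
\item The \emph{central edge} $e_0=\{w_1,\dots,w_k\}$.
\item For each pair $\{i,j\}\subseteq I$ other than $\{1,2\}$, a set of $a+1$ \emph{bridges}. Each consists of one vertex of $A_i$, one vertex of $A_j$, and $k-2$ new \emph{inner} vertices.
\end{itemize}
All bridges are chosen pairwise disjoint, which is possible since $p\ge k(a+1)$. The choice does not matter. The $k$-graph $F$ is connected and linear, with $f=O_{k,a}(p)$ and $e(F)\ge p^2$. For $j\le k$, the root $w_j$ lies only in $e_0$ and in its stem.

There is a homomorphism from $F$ to the expansion $K_{k+1}^{+k}$ of the complete graph on $I$. Send $A_j\cup\{w_j\}$ to $j$ for each $j\in I$. Send $e_0$ onto the expansion of $\{1,2\}$, and each bridge onto the expansion of its pair. Finally, fold each block onto an edge containing the image of its root. So Lemma~\ref{lem:stab} applies to $F$.

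Put
\[
L=(n/k)^{k-1},\qquad Q=\frac{k^{k-1}}{(k-1)!}-k.
\]
The \emph{type} of a $(k-1)$-set, relative to a balanced partition into $k$ parts, is the vector $\tau=(\tau_1,\dots,\tau_k)$ of its intersection sizes. There are fewer than $4^k$ types. The number of sets of type $\tau$ is $(1/\tau!+o(1))L$, where $\tau!=\prod_i\tau_i!$. The crossing types are $\sigma^1,\dots,\sigma^k$, where $\sigma^i$ omits part $i$. By the multinomial theorem, the sum of $1/\tau!$ over the non-crossing types is $Q$. At least three types have $\tau!=2$, so $Q\ge3/2$. Hence
\begin{equation}\label{eq:J}
e(\J_a(n))=t^{(k)}(n-a)+(aQ+o(1))L=t^{(k)}(n)+(a(Q-1)+o(1))L.
\end{equation}

\begin{theorem}\label{thm:hkey}
There is $\delta>0$ such that the following holds for large $n$. If a $k$-graph $H$ has $n$ vertices and $e(\J_a(n))+q$ edges, where $q\ge0$, and
\[
N_F(H)\le\delta n^{f-a-1}(1+q/n^{k-1})^{a+1},
\]
then $H\cong\J_a(n)$.
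\end{theorem}

\subsection{The candidate and the single-edge count}

\begin{lemma}\label{lem:rigid}
Let $\varphi$ embed a block in $J(S;V_1,\dots,V_k)$, where $|S|\le a$. Then there is a permutation $\pi$ of $[k]$ with $\varphi(D_i)\subseteq V_{\pi(i)}$ for all $i$ and $\varphi(w)\in V_{\pi(1)}$.
\end{lemma}

\begin{proof}
Let $Z=\varphi^{-1}(S)$. For each $i$, choose an index $\pi(i)$ and a set $D_i'\subseteq D_i$ with $\varphi(D_i')\subseteq V_{\pi(i)}$ and $|D_i'|\ge(p-a)/k>a+1$.

Let $v\in D_j$ and $i\ne j$. At least $a+2$ lines join $v$ to $D_i'$, and they meet only in $v$. So one of them, say $\ell$, is unaltered and avoids $Z\setminus\{v\}$. If $v\notin Z$, then $\varphi(\ell)$ is crossing, and hence $\varphi(v)\notin V_{\pi(i)}$. Taking $v\in D_j'$ shows that $\pi$ is a permutation. It follows that $\varphi(D_j\setminus Z)\subseteq V_{\pi(j)}$ for every $j$.

If $v\in Z$, then $\varphi(\ell)$ consists of one vertex of $S$ and a crossing $(k-1)$-set. This is not an edge. So no class meets $Z$. Finally, the vertices of the stem other than $w$ are mapped to $V_{\pi(2)},\dots,V_{\pi(k)}$, one to each. This forces $\varphi(w)\in V_{\pi(1)}$.
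\end{proof}

\begin{lemma}\label{lem:free}
If $|S|\le a$, then $J(S;V_1,\dots,V_k)$ is $F$-free. In particular, $F$ is not $k$-partite.
\end{lemma}

\begin{proof}
Suppose that $F$ embeds. By Lemma~\ref{lem:rigid}, each set $A_j\cup\{w_j\}$ is mapped into a single part. Two indices $i,j\in I$ use the same part. The image of $e_0$ avoids $S$, so it is crossing, and hence $\{i,j\}\ne\{1,2\}$. The $a+1$ bridges of $\{i,j\}$ each have two vertices in one part, so each must meet $S$. This is impossible, since they are disjoint.
\end{proof}

\begin{lemma}\label{lem:color}
The following colorings of $V(F)$ with colors from $[k]$ exist.
\begin{enumerate}
\item Any coloring of $e_0$ in which $w_1$ and $w_2$ agree extends to a coloring in which all other edges are rainbow.
\item For each $i\in[k]$ there is a coloring in which $A_{k+1}$ and $A_{k+2}$ have color $i$, and all edges are rainbow except the bridges between these two sets.
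\end{enumerate}
\end{lemma}

\begin{proof}
Whatever color $w_j$ has, we can make all edges of $B_j$ rainbow, giving $A_j$ the color of $w_j$. A bridge whose two ends differ in color can then be made rainbow. So it suffices to color the roots. In (i), give $w_{k+1},\dots,w_{2k-1}$ the $k-1$ colors not used on $w_1$. In (ii), give $w_{k+1}$ and $w_{k+2}$ color $i$, and give the other $k-1$ roots indexed by $I$ the other $k-1$ colors. Then color $w_3,\dots,w_k$ so that $e_0$ is rainbow.
\end{proof}

\begin{lemma}\label{lem:single}
For large $n$, every non-edge $e$ of $\J_a(n)$ satisfies
\[
k^{-f}n^{f-k}\le N_F(\J_a(n)+e)\le k!\,e(F)\,n^{f-k}.
\]
\end{lemma}

\begin{proof}
Every embedding uses $e$, which gives the upper bound. For the lower bound there are two cases.

If $e$ avoids $S$, then it is not crossing. Map $e_0$ onto $e$ with $w_1$ and $w_2$ in the same part. Color $e_0$ accordingly, and extend by Lemma~\ref{lem:color}(i).

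Otherwise $e=\{x\}\cup Y$, where $x\in S$ and $Y$ is a crossing set omitting some part $V_i$. Give $w_1,\dots,w_{k-1}$ color $1$, give $w_k$ color $i$, and extend by Lemma~\ref{lem:color}(i). Map $w_k$ to $x$, and map the rest of its stem onto $Y$ according to the colors. The image of $e_0$ will consist of $x$ and a non-crossing set, so it will be an edge.

In both cases, any injective placement of the other $f-k$ vertices in the parts named by their colors is an embedding. There are $(1-o(1))(n/k)^{f-k}$ such placements.
\end{proof}

\subsection{Types of vertices}\label{sec:types}

Choose constants $\delta\ll\eps\ll\eta\ll\gamma\ll1/f$. Let $H$ be an $n$-vertex $k$-graph with $e(H)\ge t^{(k)}(n)$ and $N_F(H)\le\delta n^f$. By Lemma~\ref{lem:stab} it has an $\eps$-partition $U_1,\dots,U_k$. Types now refer to this partition.

Let $\deg_\tau(v)$ be the number of sets of type $\tau$ that form an edge with $v$. Call $\tau$ \emph{dense at $v$} if $\deg_\tau(v)\ge\eta L$. We divide $V(H)$ into the following sets.
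\begin{itemize}
\item $M$ contains the vertices with at least two dense types, at least one of which is crossing.
\item $S$ contains the vertices with some dense type but no dense crossing type.
\item $V_i$ contains the vertices $v$ whose only dense type is $\sigma^i$ and for which $\deg_{\sigma^i}(v)\ge(1-\gamma)L$.
\item $W$ contains all other vertices.
\end{itemize}
Let $S_i$ be the set of vertices of $S$ having a dense type $\tau$ with $\tau_i\ge2$. Let $\ebad$ be the number of edges inside $V_1\cup\dots\cup V_k$ that are not crossing for $V_1,\dots,V_k$.

Call a $k$-set wrong if it is a non-crossing edge or a crossing non-edge for $U_1,\dots,U_k$. A vertex of $U_i$ in fewer than $\eta L$ wrong sets belongs to $V_i$. At most $k\eps n^k/(\eta L)\le\eta n$ vertices lie in at least $\eta L$ wrong sets. Therefore
\begin{equation}\label{eq:few}
|M|+|S|+|W|\le\eta n,\qquad|V_i|\ge n/(2k)\quad(i\in[k]).
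\end{equation}

The estimate for vertices of $S$ in the next proof is a form of the count of part types in~\cite[Section 5]{ZLTH}.

\begin{lemma}\label{lem:hedges}
Every $x\in S$ has degree at most $(Q+5^k\eta)L$. Moreover,
\begin{equation}\label{eq:hedges}
\frac{e(H)-t^{(k)}(n)}L\le\frac{\ebad}L+k^{k-1}|M|+\frac Qk\sum_{i=1}^k|S_i|-(1-6^k\eta)|S|-\frac\gamma4|W|.
\end{equation}
\end{lemma}

\begin{proof}
Share the weight $1/\tau!$ of each non-crossing type equally among the indices $i$ with $\tau_i\ge2$. By symmetry, each index receives $Q/k$ in total. A type dense at $x\in S$ sends all its weight to indices $i$ with $x\in S_i$. The types not dense at $x$ contribute at most $4^k\eta L$ to its degree. Hence
\[
\deg(x)\le\Big(\frac Qk\,|\{i:x\in S_i\}|+5^k\eta\Big)L.
\]
A vertex of $M$ has degree at most $n^{k-1}=k^{k-1}L$. A vertex of $W$ has degree at most $(1-\gamma+4^k\eta)L\le(1-\gamma/2)L$.

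Put $u=|M|+|S|+|W|$. Then
\[
e(H)\le t^{(k)}(n-u)+\ebad+\sum_{v\in M\cup S\cup W}\deg(v).
\]
Since $t^{(k)}(m+1)-t^{(k)}(m)\ge\lfloor m/k\rfloor^{k-1}$, inequality~\eqref{eq:few} gives $t^{(k)}(n)-t^{(k)}(n-u)\ge u(1-k\eta)L$. Combining these bounds proves~\eqref{eq:hedges}.
\end{proof}

\begin{lemma}\label{lem:hcount}
There is $\kappa>0$, depending only on $F$ and $\eta$, such that the following hold.
\begin{enumerate}
\item $N_F(H)\ge\kappa|M|n^{f-1}$.
\item $N_F(H)\ge\kappa\binom{|S_i|}{a+1}n^{f-a-1}$ for each $i\in[k]$.
\item $N_F(H)\ge\kappa\,\ebad\,n^{f-k}$.
\item Suppose that $x\in S$ has degree at least $L$ and forms an edge with a set $Y$ that has one vertex in each of $k-1$ of the sets $V_i$. Then $N_F(H)\ge\kappa n^{f-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ext} four times. Consider an edge of $F$ with exactly one pinned vertex, whose image is $v$. If its other vertices are colored according to $\tau$, then it succeeds with probability at least $(1-o(1))\deg_\tau(v)/L$. This is at least $\eta/2$ if $\tau$ is dense at $v$. If the edge is rainbow, its pinned vertex has color $i$, and $v\in V_i$, then it fails with probability at most $2\gamma$.

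(i) Let $\sigma^i$ and $\tau\ne\sigma^i$ be dense at $v$. If $\tau$ is crossing, then $\tau_i=1$. In this case pin $w_1$ to $v$, and color $w_2,\dots,w_k$ according to $\tau$ so that $w_2$ has color $i$. If $\tau$ is not crossing, pin $w_k$ to $v$, and color $w_1,\dots,w_{k-1}$ according to $\tau$ so that $w_1$ and $w_2$ agree. In both cases give the pinned root color $i$, and extend by Lemma~\ref{lem:color}(i).

The pinned root lies only in $e_0$ and in its stem. The other vertices of these two edges form disjoint sets, colored according to $\tau$ and $\sigma^i$. Take these edges as $E_1$, with $\lambda=\eta/2$. We obtain $\Omega(n^{f-1})$ embeddings for each $v\in M$, and each embedding arises for at most two vertices $v$.

(ii) Take any $a+1$ vertices of $S_i$, and use the coloring of Lemma~\ref{lem:color}(ii). Each of the $a+1$ bridges between $A_{k+1}$ and $A_{k+2}$ has an inner vertex, since $k\ge3$. Pin one inner vertex of each bridge to one of the chosen vertices $x$. Recolor the other $k-3$ inner vertices so that the unpinned part of the bridge has a type $\tau$ that is dense at $x$ and satisfies $\tau_i\ge2$. This affects no other edge. Take these bridges as $E_1$, with $\lambda=\eta/2$.

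(iii) Pin $e_0$ to an edge counted by $\ebad$, with $w_1$ and $w_2$ in the same $V_i$. Color each $w_j$ by the index of the set containing its image, and extend by Lemma~\ref{lem:color}(i). The only other edges with a pinned vertex are $k$ stems, and each fails with probability at most $2\gamma$. Take $E_1=\varnothing$ and $\lambda=1$.

(iv) No crossing type is dense at $x$. So some non-crossing type $\tau$ has $\deg_\tau(x)\ge4^{-k}L/2$. Let $V_i$ be the set missed by $Y$. Color $w_1,\dots,w_{k-1}$ according to $\tau$ so that $w_1$ and $w_2$ agree. Give $w_k$ color $i$, and extend by Lemma~\ref{lem:color}(i). Pin $w_k$ to $x$, and pin the rest of its stem to $Y$ according to the colors.

The stem succeeds. Take $E_1=\{e_0\}$ and $\lambda=4^{-k-1}$. By linearity, any further edge meeting the stem has exactly one pinned vertex, and this vertex is not $w_k$. Such an edge fails with probability at most $2\gamma$, which suffices because $\gamma\ll1/f$.
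\end{proof}

\subsection{The exceptional set and exact uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:hkey}]
Put $z=1+q/n^{k-1}$. Since $z\le n$, we have $N_F(H)\le\delta zn^{f-1}\le\delta n^f$. So the notation of Section~\ref{sec:types} applies, and we may take $\delta\ll\kappa$. Lemma~\ref{lem:hcount} gives
\[
|M|\le\frac\delta\kappa z,\qquad\ebad\le\frac\delta\kappa zn^{k-1},\qquad|S_i|\le a+(a+1)\Big(\frac\delta\kappa\Big)^{1/(a+1)}z.
\]
Substituting in~\eqref{eq:hedges}, we get $z-1\le q/L\le aQ+z/2$. Hence $z\le2aQ+2$, and so
\[
N_F(H)<\kappa n^{f-a-1}\le\kappa n^{f-k}.
\]
A second application of Lemma~\ref{lem:hcount} gives $M=\varnothing$, $\ebad=0$ and $|S_i|\le a$ for all $i$. It also shows that the configuration in part (iv) of that lemma does not occur.

Now~\eqref{eq:J} and~\eqref{eq:hedges} yield
\[
a(Q-1)-\eta\le Q\min\{a,|S|\}-(1-6^k\eta)|S|-\frac\gamma4|W|.
\]
If $|S|\ge a+1$, the right side is at most $aQ-(1-6^k\eta)(a+1)$. If $|S|\le a-1$, it is at most $(a-1)(Q-1+6^k\eta)$. Both values are too small, since $Q\ge3/2$. So $|S|=a$. Then $\gamma|W|/4\le(6^ka+1)\eta$, and hence $W=\varnothing$.

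We now have $e(H)\le t^{(k)}(n-a)+\sum_{x\in S}\deg(x)$. By~\eqref{eq:J} and the degree bound in Lemma~\ref{lem:hedges}, every $x\in S$ has degree at least $(Q-5^ka\eta)L\ge L$. Therefore no vertex of $S$ forms an edge with a $(k-1)$-subset of $V_1\cup\dots\cup V_k$ that is crossing for these parts. Together with $\ebad=0$, this shows that
\[
H\subseteq J(S;V_1,\dots,V_k).
\]

It remains to balance the parts. Put $n_i=|V_i|$, and let $s_j$ denote the $j$th elementary symmetric polynomial. The number of edges of $J(S;V_1,\dots,V_k)$ is $s_k(n_1,\dots,n_k)-a\,s_{k-1}(n_1,\dots,n_k)$ plus a term depending only on $n$, $k$ and $a$. With $n_1+n_2$ and $n_3,\dots,n_k$ fixed, this is an affine function of $n_1n_2$ with slope
\[
n_3\cdots n_k-a\,s_{k-3}(n_3,\dots,n_k).
\]
The slope is positive when all $n_i\ge n/(2k)$, which holds by~\eqref{eq:few}. So whenever two parts differ by at least two, moving a vertex from the larger to the smaller increases the number of edges and preserves this lower bound. Since $e(H)\ge e(\J_a(n))$, the parts are balanced and $H\cong\J_a(n)$.
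\end{proof}

\section{Hypergraph supersaturation}\label{sec:hsuper}

Let $F=F(k,a,p)$. By Lemma~\ref{lem:free} and Theorem~\ref{thm:hkey}, the unique extremal $k$-graph for $F$ is $\J_a(n)$. The competing construction is $\J_s(n)$ with $s>a$. We keep track of the dependence on $p$.

\begin{lemma}\label{lem:upper}
There is $C_1$, depending only on $k$ and $a$, such that for large $n$ and all admissible $q$,
\[
h_F(n,q)\le C_12^fn^{f-a-1}(1+q/n^{k-1})^{a+1}.
\]
\end{lemma}

\begin{proof}
Put $s=\lceil3aQ+3q/L\rceil$, so that $s=O_{k,a}(1+q/n^{k-1})$. If $s>n/(20k)$, then
\[
h_F(n,q)\le n^f\le(20ks)^{a+1}n^{f-a-1},
\]
which suffices. So let $s\le n/(20k)$.

In $\J_s(n)$, each vertex of $S$ forms an edge with at least
\[
(Q-o(1))\Big(1-\frac1{20k}\Big)^{k-1}L\ge1.4L
\]
subsets of $V_1\cup\dots\cup V_k$. Also $t^{(k)}(n)-t^{(k)}(n-s)\le s\lceil n/k\rceil^{k-1}$. Hence, by~\eqref{eq:J},
\[
e(\J_s(n))\ge t^{(k)}(n)+sL/3\ge t^{(k)}(n)+aQL+q\ge\ex(n,F)+q.
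\]
By Lemma~\ref{lem:free}, every embedding of $F$ in $\J_s(n)$ uses at least $a+1$ vertices of $S$. So there are at most $\binom f{a+1}s^{a+1}n^{f-a-1}$ embeddings. Deleting surplus edges does not increase this number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have seen that $F$ is connected, linear and not $k$-partite, and that $\J_a(n)$ is its unique extremal $k$-graph. Lemma~\ref{lem:stab}(iii) gives stability, and Lemma~\ref{lem:single} gives the order of $c(n,F)$. Theorem~\ref{thm:hkey} and Lemma~\ref{lem:upper} give the two bounds on $h_F(n,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a\ge k$, and let $F=F(k,a,p)$, where $p$ is large in terms of $k$, $a$ and $\eps$. By Lemmas~\ref{lem:single} and~\ref{lem:upper}, there is $C_2=C_2(k,a)$ such that
\begin{equation}\label{eq:hratio}
\R_F(n,q)\le C_2(2k)^f\left(\frac{n^{k-a-1}}q+\Big(\frac q{n^k}\Big)^a\right)\le C_2(2k)^f\Big(\frac1n+\frac q{n^k}\Big).
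\end{equation}
This proves (i). It also proves (ii) for $q\le\zeta n^k$, where $\zeta=\eps/(2C_2(2k)^f)$.

Now let $q>\zeta n^k$ and $\ex(n,F)+q\le(1-\eps)\binom nk$. Choose a $k$-graph with $\ex(n,F)+q$ edges uniformly at random. Since $e(F)\ge p^2$, each injection of $V(F)$ is an embedding with probability at most $(1-\eps)^{p^2}$. So $h_F(n,q)\le(1-\eps)^{p^2}n^f$. Lemma~\ref{lem:single} gives $qc(n,F)\ge\zeta k^{-f}n^f$. Therefore
\[
\R_F(n,q)\le\frac{2C_2}\eps(2k^2)^f(1-\eps)^{p^2}.
\]
As $f=O_{k,a}(p)$, this is at most $\eps$ when $p$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $q\le n^{k-\eps}$. For $k\ge3$, Theorem~\ref{thm:exact} gives $h_F(n,q)/c(n,F)=O(n^{k-\eps(a+1)})$, so we take $a>k/\eps$. For $k=2$, take the graph in the proof of Theorem~\ref{thm:graph} with $2(2-\theta)<\eps$. Theorem~\ref{thm:gorder} gives $h_F(n,q)/c(n,F)=O(n^{a+2-\eps\rho})$. This tends to zero because $(a+2)/\rho\le2a/(\rho-1)=2(2-\theta)$.
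\end{proof}

\section{Further results on the range}\label{sec:further}

Finally, we show that the range $o(n^k)$ in Theorem~\ref{thm:main}(i) cannot be enlarged, and that the factor $1-\eps$ in Theorem~\ref{thm:main}(ii) cannot be removed.

\begin{proposition}\label{prop:limits}
Let $F$ be a non-$k$-partite $k$-graph, where $k\ge2$.
\begin{enumerate}
\item For every $\eps>0$, we have $\R_F(n,q)=\Omega(1)$ uniformly over admissible $q\ge\eps n^k$.
\item There is $\eps>0$ such that $\R_F(n,q)>1$ for large $n$ and all admissible $q$ with $\ex(n,F)+q\ge(1-\eps)\binom nk$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES} states that $\ex(n,F)+\eps n^k$ edges force $\Omega(n^f)$ copies of $F$. On the other hand, $qc(n,F)=O(n^f)$.

(ii) Put $m=e(F)\ge2$. By the union bound, if a fraction $x$ of the $k$-sets of $H$ are non-edges, then a random injection of $V(F)$ is an embedding with probability at least $1-mx$. This has two consequences. First, $h_F(n,q)\ge(1-m\eps-o(1))n^f$ in the stated range. Second, at least a $1/m$ fraction of the $k$-sets of an extremal $k$-graph $J$ are non-edges.

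Fix two edges of $F$, and map $V(F)$ to $V(J)$ at random. Condition on the images of their common vertices and apply the Cauchy--Schwarz inequality. This shows that both edges are mapped to non-edges with probability at least $1/m^2-o(1)$. An embedding in $J+e$ uses exactly one non-edge of $J$, namely $e$. Summing over all non-edges gives
\[
qc(n,F)\le\sum_{e\notin E(J)}N_F(J+e)\le(1-1/m^2+o(1))n^f.
\]
So $\eps=1/(2m^3)$ has the required property.
\end{proof}

\end{document}
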